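\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}[1]{{\mathcal W}^{(#1)}}
\newcommand{\Z}{\widehat Z}
\newcommand{\A}{\widehat A}
\newcommand{\HB}{\widehat H_B}
\newcommand{\Cm}{\widehat C^{(m)}}
\newcommand{\Nm}{\widehat N}
\newcommand{\Dm}{\widehat D}
\newcommand{\K}{{\mathcal K}}

\begin{document}
\title{On Danilov's theorem about eigenvalues of the Landau Hamiltonian with an electric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent {\footnotesize
Danilov proved that the Landau level $(2m+1)B$, $m\in{\mathbb N}$, is an eigenvalue of infinite multiplicity of the Landau Hamiltonian $\HB+V$ whenever the potential $V$ comes from a certain system of Toda type. He also proved that this system yields analytic families of nonconstant periodic potentials with zero mean. We give short self-contained proofs of both results in their full generality. The eigenfunctions are obtained by applying an explicit differential operator of order $m$ to the lowest Landau level. The potentials are obtained from the implicit function theorem in $\R^m$.}
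\end{abstract}
\vskip 0.2cm
MSC 35P05

\section*{Introduction}

This article concerns the operator
\[
\HB+V=\Bigl(-i\,\frac{\partial}{\partial x_1}\Bigr)^2+\Bigl(-i\,\frac{\partial}{\partial x_2}-Bx_1\Bigr)^2+V \tag{0.1}
\]
on $L^2(\R^2)$, which describes a particle in a constant magnetic field $B>0$ and a real electric potential $V$. When $V\equiv0$, its spectrum is the set of Landau levels $(2m+1)B$, $m\in{\mathbb Z}_+\doteq{\mathbb N}\cup\{0\}$, and each level is infinitely degenerate. One expects a nonconstant periodic potential to spread the levels into bands. Danilov [1] showed, however, that any given level other than the lowest one can survive. Our purpose is to prove his results in a simpler way. No statement of [1] is used in the proofs.
\vskip 0.3cm

{\bf 0.1. Notation.} We write $\partial_k=\partial/\partial x_k$ and $\Delta=\partial_1^2+\partial_2^2$. The Schwartz space of complex functions on $\R^2$ is ${\mathcal S}$. The space $C_b^\infty$ consists of the real smooth functions on $\R^2$ that are bounded together with each of their derivatives. A function is identified with the operator of multiplication by it. If $V$ is periodic with respect to a lattice $\Lambda\subset\R^2$ whose cell has area $|K|$, then $V_0$ is its mean value and $\eta=(2\pi)^{-1}B|K|$ is the magnetic flux. For $u\in\R^m$, the expressions $e^u$ and $e^u-1$ are understood componentwise.
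\vskip 0.3cm

{\bf 0.2. Earlier results on operator (0.1).} For a rational flux, eigenvalues are exceptional. It was proved in [2] that the spectrum is absolutely continuous for a generic continuous periodic potential; see [3] for other spaces of potentials. For special fluxes more is known.
\vskip 0.3cm

{\bf Theorem 1} (see [4,5]). {\it Suppose that $\eta^{-1}\in{\mathbb N}$ and that $V\in L^2_{\rm loc}(\R^2;\R)$ is $\Lambda$-periodic and nonconstant. If operator {\rm (0.1)} has an eigenvalue, then this eigenvalue equals $(2m+1)B+V_0$ for some $m\in{\mathbb N}$, and $V$ is smooth but is not a trigonometric polynomial.}
\vskip 0.3cm

That such eigenvalues do occur was shown by Danilov, first for $m=1$ (see [1, Theorem 6] and the reference given there) and then for all $m$ in [1].

In [6], Novikov and Veselov used chains of the classical Laplace transformations, which are governed by the two-dimensional Toda lattice, to construct magnetic Schr\"odinger operators with two infinitely degenerate levels (see [7] for curved surfaces). Their theorem concerns doubly periodic fields with an integer flux. In it the electric potential is tied to the magnetic field and is constant if the field is constant, so it does not give the results of [1]. It is nevertheless the closest work in method: Lemma 2 below is a Laplace transformation, and the idea of carrying the lowest level along a chain of such transformations is taken from [6].
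\vskip 0.3cm

{\bf 0.3. The functions $\W j$ and the main theorem.} Let $m\in{\mathbb N}$ and $B>0$. Following [1], we write $\{\W j\}\in{\mathfrak L}_m(B)$ if the functions $\W0,\dots,\W{m-1}\in C_b^\infty$ and $\W m\doteq0$ have the following two properties:\footnote{These are conditions (a), (a1) and conditions (b), (c) of [1], respectively.}
\vskip 0.1cm

(a)\ $\sup\W j<0$ for $j=0,\dots,m-1$;

(b)\ for $j=1,\dots,m$,
\[
\W j=\W0+2Bj-\Delta\ln\bigl(|\W0|^j\,|\W1|^{j-1}\cdots|\W{j-1}|\bigr).
\]
Put $q_0=0$ and $q_j=\ln|\W0\cdots\W{j-1}|$ for $j=1,\dots,m$. By (a), these functions belong to $C_b^\infty$. The logarithm in (b) equals $q_1+\dots+q_j$, so (b) is equivalent to
\[
\W j-\W{j-1}=2B-\Delta q_j,\qquad j=1,\dots,m. \tag{0.2}
\]

We shall use the creation and annihilation operators
\[
\Z_+=-i(\partial_1-i\partial_2-Bx_1),\qquad \Z_-=-i(\partial_1+i\partial_2+Bx_1)
\]
and the linearly independent functions
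\[
\Psi_n(x)=(x_1+ix_2)^n\exp\Bigl(-\frac B4\,|x|^2+\frac{iB}2\,x_1x_2\Bigr),\qquad n\in{\mathbb Z}_+,
\]
which belong to ${\mathcal S}$ and satisfy $\Z_-\Psi_n=0$.

The first assertion of the next theorem is the main result of [1] (Theorem 4 there). Formula (0.3) comes out of our proof.
\vskip 0.3cm

{\bf Theorem 2.} {\it If $\{\W j\}\in{\mathfrak L}_m(B)$ and $V=\W0+2Bm$, then $(2m+1)B$ is an eigenvalue of $\HB+V$ of infinite multiplicity. The functions
\[
\Phi_n=\frac1{\W0}\,\Z_+\,\frac1{\W1}\,\Z_+\cdots\frac1{\W{m-1}}\,\Z_+\bigl(\W0\cdots\W{m-1}\,\Psi_n\bigr),\quad n\in{\mathbb Z}_+, \tag{0.3}
\]
are linearly independent eigenfunctions for this eigenvalue, and they belong to ${\mathcal S}$.}
\vskip 0.3cm

The proof in [1] works with a nonlocal right inverse of $\Z_-$, built from the projections onto all Landau levels, on a function space introduced for this purpose. Each use of this inverse leaves an error in the lowest level, and the errors are then removed by solving a triangular system. Our proof uses only the Leibniz rule in ${\mathcal S}$, and no error terms arise. It also needs none of the magnetic Bloch functions and ground states of variable fields that appear in [6], because $\Z_-$ is kept fixed along the chain.

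For periodic functions, averaging (b) with $j=m$ shows that $\W0$ has mean value $-2Bm$. Thus Theorem 2 contains the following statement.
\vskip 0.3cm

{\bf Theorem 3} (see [1, Theorem 5]). {\it If the functions $\W j$ in Theorem 2 are $\Lambda$-periodic, then $V$ is $\Lambda$-periodic, $V_0=0$, and $(2m+1)B$ is an eigenvalue of $\HB+V$ of infinite multiplicity, whatever the flux $\eta$.}
\vskip 0.3cm

{\bf 0.4. Existence of periodic functions $\W j$.} Condition (a) amounts to
\[
\W{j-1}=-2B(m-j+1)\,e^{u_j},\qquad u_j\in C_b^\infty,\quad j=1,\dots,m. \tag{0.4}
\]
Let $\Dm={\rm diag}\,(2m,2m-2,\dots,2)$, and let $\Nm$ be the invertible $(m\times m)$-matrix given by
\[
(\Nm z)_j=z_j-z_{j-1},\qquad (\Nm^Tz)_j=z_j-z_{j+1}\qquad (z_0=z_{m+1}=0).
\]
Under substitution (0.4) we have
\[
\W j-\W{j-1}-2B=B\bigl(\Nm^T\Dm\,(e^u-1)\bigr)_j,\qquad \Delta q_j=(\Nm^{-1}\Delta u)_j.
\]
Hence (0.2) is equivalent to
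\[
-\Delta u=B\,\Cm(e^u-1),\qquad \Cm\doteq\Nm\Nm^T\Dm. \tag{0.5}
\]
This is system (0.7) of [1], with the same matrix.
\vskip 0.3cm

{\bf Lemma 1} (see [1, Lemma 2]). {\it The matrix $\Cm$ has $m$ distinct positive eigenvalues, and each of its eigenvectors has a nonzero first component.}
\vskip 0.3cm

Fix an eigenvalue $\lambda$ of $\Cm$ such that
\[
\text{none of the numbers } n^2\lambda,\ n=2,3,\dots,\ \text{is an eigenvalue of }\Cm. \tag{0.6}
\]
The largest eigenvalue clearly has this property. Let $a\in\R^m$ be the unit eigenvector for $\lambda$ with $a_1>0$. Given $B_0>0$, put $\omega=\sqrt{B_0\lambda}$ and $T=2\pi/\omega$.
\vskip 0.3cm

{\bf Theorem 4} (see [1, Theorem 7]). {\it There is $r>0$ such that, for $\varepsilon\in(-r,r)$, the system
\[
-\frac{d^2v}{dt^2}=B\,\Cm(e^v-1),\qquad B=B_0\bigl(1+\varepsilon^2\tau(\varepsilon)\bigr)>0, \tag{0.7}
\]
has a solution
\[
v(\varepsilon;t)=2\varepsilon a\cos\omega t+\varepsilon^2\,{\mathfrak w}(\varepsilon;t). \tag{0.8}
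\]
Here $\tau:(-r,r)\to\R$ is analytic. The functions ${\mathfrak w}(\varepsilon;\cdot):\R\to\R^m$ are smooth, even and $T$-periodic, and they depend analytically on $\varepsilon$ in the uniform norm. Neither $r$ nor $\tau$ depends on $B_0$. For $\varepsilon\ne0$ the component $v_1(\varepsilon;\cdot)$ is nonconstant.}
\vskip 0.3cm

The function $u(x)=v(\varepsilon;x_2)$ solves (0.5). Inserting it in (0.4) and applying Theorem 3, we obtain the families of potentials.
\vskip 0.3cm

{\bf Theorem 5} (see [1, Theorem 8]). {\it With $B$ and $v$ as in Theorem 4, the smooth potentials
\[
V(x)=2Bm\bigl(1-e^{v_1(\varepsilon;x_2)}\bigr),\qquad \varepsilon\in(-r,r),
\]
are $T$-periodic in $x_2$, have zero mean, depend analytically on $\varepsilon$, and are nonconstant for $\varepsilon\neq0$. For each of them $(2m+1)B$ is an eigenvalue of $\HB+V$ of infinite multiplicity.}
\vskip 0.3cm

Any period $T$ can be obtained by the choice of $B_0$. The period in $x_1$ is arbitrary, so the flux can be given any positive value, in particular a rational one.

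In [1], Theorem 4 is proved by splitting a space of periodic functions into resonant and nonresonant Fourier modes, estimating the inverse of the linearized operator, and running an analytic iteration. We solve $m$ equations in $m$ real unknowns instead. This is the classical shooting argument behind the Lyapunov centre theorem for reversible systems (cf.\ [8]); we carry it out in full and do not invoke that theorem.

Theorem 2 is proved in Section 1, Lemma 1 in Section 2, and Theorem 4 in Section 3. Section 4, which is not needed for these proofs, adds two facts not stated in [1]. The operator in (0.3) produces the whole eigenspace, and condition (0.6) holds for every eigenvalue of $\Cm$.

\section{An auxiliary lemma and the proof of Theorem 2}

Direct differentiation gives
\[
\HB=\Z_+\Z_-+B,\qquad [\Z_-,\Z_+]=2B,\qquad [\Z_\pm,f]=-i(\partial_1f\mp i\partial_2f) \tag{1.1}
\]
for every smooth function $f$. For $j=0,\dots,m$ define
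\[
\A_j\doteq e^{-q_j}\Z_+e^{q_j}=\Z_+-i(\partial_1q_j-i\partial_2q_j),\qquad
\K_j\doteq\bigl\{\Phi\in{\mathcal S}:(\A_j\Z_-+\W j)\Phi=0\bigr\}.
\]
The operators $\A_j$ map ${\mathcal S}$ into itself because $q_j\in C_b^\infty$. For $j=1,\dots,m$ they satisfy
\[
[\Z_-,\A_j]=\W j-\W{j-1},\qquad \A_{j-1}\W{j-1}=\W{j-1}\A_j. \tag{1.2}
\]
Indeed, by (1.1) the commutator equals $2B-\Delta q_j$, so the first identity is (0.2). The second holds because $\W{j-1}=-e^{q_j-q_{j-1}}$, so that both sides equal $-e^{-q_{j-1}}\Z_+e^{q_j}$.
\vskip 0.3cm

{\bf Lemma 2.} {\it For $j=1,\dots,m$ the operator $\A_j$ maps $\K_j$ injectively into $\K_{j-1}$.}
\vskip 0.3cm

{\it Proof}. By the first identity in (1.2), a function $\Psi\in{\mathcal S}$ lies in $\K_j$ if and only if
\[
\Z_-\A_j\Psi=-\W{j-1}\Psi. \tag{1.3}
\]
Since $\W{j-1}$ has no zeros, $\A_j$ is injective on $\K_j$. Applying $\A_{j-1}$ to (1.3) and using the second identity, we get $\A_{j-1}\Z_-(\A_j\Psi)=-\W{j-1}\A_j\Psi$, that is, $\A_j\Psi\in\K_{j-1}$. \hfill$\square$
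\vskip 0.3cm

THE PROOF OF THEOREM 2. Since $\W m=0$ and $\Z_-\Psi_n=0$, all the $\Psi_n$ lie in $\K_m$. By Lemma 2, the functions $\A_1\cdots\A_m\Psi_n$ are linearly independent elements of $\K_0$. Written out, they are the functions (0.3). Finally, ${\mathcal S}$ is contained in the domain of $\HB+V$, and
\[
\A_0\Z_-+\W0=\Z_+\Z_-+\W0=\HB+V-(2m+1)B.
\]
Theorem 2 follows. \hfill$\square$

\section{The proof of Lemma 1}

The matrix $\Dm^{1/2}\Cm\Dm^{-1/2}=(\Dm^{1/2}\Nm)(\Dm^{1/2}\Nm)^T$ is symmetric and positive definite. So $\Cm$ is diagonalizable over $\R$ and its eigenvalues are positive. Moreover, $\Cm$ is tridiagonal with $C^{(m)}_{j,j+1}=-2(m-j)\ne0$ for $j<m$. Hence, for an eigenvector $z$, the $j$-th row of the eigenvalue equation expresses $z_{j+1}$ linearly through $z_1,\dots,z_j$. It follows that $z_1\neq0$ and that every eigenspace is one-dimensional. \hfill$\square$

\section{The proof of Theorem 4}

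We use two textbook facts (see [9, Chapter X]). The first is the implicit function theorem for analytic maps of finitely many real variables. The second is that the maximal solution of an analytic system of ordinary differential equations, as a function of time, initial data and parameters, is defined on an open set and is analytic there.
\vskip 0.3cm

{\bf 3.1. Construction of the solutions.} Let $g(\varepsilon,y)=\varepsilon^{-1}(e^{\varepsilon y}-1)$ for $y\in\R^m$. Its components $g_j=y_j+\frac\varepsilon2\,y_j^2+\cdots$ are entire functions. If $y(s)$ solves
\[
-y''=\beta\lambda^{-1}\,\Cm g(\varepsilon,y), \tag{3.1}
\]
then $v(t)=\varepsilon y(\omega t)$ solves the system in (0.7) with $B=\beta B_0$. Note that (3.1) does not contain $B_0$.

By Lemma 1, $\R^m$ has a basis $a^{(1)}=a,a^{(2)},\dots,a^{(m)}$ such that $\Cm a^{(k)}=\nu_k^2\lambda\,a^{(k)}$, where $\nu_1=1$ and the numbers $\nu_k>0$ are distinct. By (0.6), none of $\nu_2,\dots,\nu_m$ is an integer. For $p=(p_2,\dots,p_m)\in\R^{m-1}$, let $y$ be the solution of (3.1) with
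\[
y(0)=2a+\sum_{k=2}^mp_ka^{(k)},\qquad y'(0)=0
\]
(if $m=1$, there is no parameter $p$). For $\varepsilon=0$ and $\beta>0$ the system is linear, and
\[
y(s)=2a\cos\bigl(\sqrt\beta\,s\bigr)+\sum_{k=2}^mp_ka^{(k)}\cos\bigl(\nu_k\sqrt\beta\,s\bigr). \tag{3.2}
\]
Therefore $F(\varepsilon,\beta,p)\doteq y'(\pi)\in\R^m$ is defined and analytic near the point $(0,1,0)$. At this point (3.2) gives
\[
F=0,\qquad \frac{\partial F}{\partial\beta}=\pi a,\qquad \frac{\partial F}{\partial p_k}=-\nu_k\sin(\pi\nu_k)\,a^{(k)},\quad k=2,\dots,m.
\]
These $m$ derivatives form a basis of $\R^m$. By the implicit function theorem, on some interval $|\varepsilon|<r$ there are analytic functions $\beta(\varepsilon)>0$ and $p(\varepsilon)$ with $\beta(0)=1$, $p(0)=0$ and $F(\varepsilon,\beta(\varepsilon),p(\varepsilon))=0$.

The corresponding solution $y(\varepsilon;s)$ has zero derivative at $s=0$ and at $s=\pi$. System (3.1) is invariant under the reflections $s\mapsto-s$ and $s\mapsto2\pi-s$, so the even $2\pi$-periodic extension of $y(\varepsilon;\cdot)$ from $[0,\pi]$ solves it on $\R$. Thus $y(\varepsilon;s)$ is even and $2\pi$-periodic in $s$, and it is analytic on $(-r,r)\times\R$. By the compactness of $[0,2\pi]$ and Cauchy's estimates, after decreasing $r$ its Taylor series in $\varepsilon$ converges to it uniformly in $s$. Since $y(0;s)=2a\cos s$, we can write
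\[
y(\varepsilon;s)=2a\cos s+\varepsilon h(\varepsilon;s), \tag{3.3}
\]
where $h$ has the same parity, periodicity and analyticity properties. This gives (0.8) with ${\mathfrak w}(\varepsilon;t)=h(\varepsilon;\omega t)$. Also $y_1(\varepsilon;0)-y_1(\varepsilon;\pi)=4a_1+O(\varepsilon)$, so $v_1$ is nonconstant for $0<|\varepsilon|<r$ if $r$ is small enough.
\vskip 0.3cm

{\bf 3.2. The strength of the field.} It remains to show that $\beta(\varepsilon)=1+O(\varepsilon^2)$. Let $\ell(z)$ be the coefficient of $a$ in the expansion of $z\in\R^m$ in the basis $\{a^{(k)}\}$. Then (3.1) gives $-\ell(y)''=\beta\,\ell(g(\varepsilon,y))$. Multiplying by $\cos s$ and integrating by parts twice, we find
\[
I(\varepsilon)\doteq\int_0^{2\pi}\ell(y)\cos s\,ds=\beta\int_0^{2\pi}\ell\bigl(g(\varepsilon,y)\bigr)\cos s\,ds.
\]
By (3.3), $g_j(\varepsilon,y)=y_j+2\varepsilon a_j^2\cos^2s+O(\varepsilon^2)$ uniformly in $s$. As $\cos^3s$ has zero mean, we obtain $I=\beta I+O(\varepsilon^2)$. Since $I(0)=2\pi$, it follows that $\beta=1+\varepsilon^2\tau(\varepsilon)$ with an analytic function $\tau$. Theorem 4 is proved. \hfill$\square$

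\section{Two supplements}

{\bf 4.1. The whole eigenspace.} Let ${\mathcal H}^{(0)}_B$ be the eigenspace of $\HB$ for the lowest Landau level $B$. As in [6], the chain of transformations can be run backwards.
\vskip 0.3cm

{\bf Theorem 6.} {\it Under the assumptions of Theorem 2, the operator $\A_1\cdots\A_m$ is a bijection from ${\mathcal H}^{(0)}_B$ onto the eigenspace of $\HB+V$ for the eigenvalue $(2m+1)B$.}
\vskip 0.3cm

{\it Proof}. Derivatives are now taken in the sense of distributions. Since $\HB$ is essentially self-adjoint on $C_0^\infty(\R^2)$, its domain is $\{f\in L^2:\HB f\in L^2\}$, and on this domain
\[
\|\Z_\pm f\|^2_{L^2}=(f,(\HB\pm B)f)_{L^2}<\infty. \tag{4.1}
\]
Let ${\mathcal X}$ be the space of $f\in L^2$ such that $\widehat Mf\in L^2$ for every finite product $\widehat M$ of the operators $\Z_\pm$. By (1.1), ${\mathcal X}$ is invariant under $\Z_\pm$ and under multiplication by functions from $C_b^\infty$.

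Every $L^2$ solution of $(\HB+U)f=0$ with $U\in C_b^\infty$ lies in ${\mathcal X}$. Indeed, suppose that all products of at most $n$ factors send $f$ into $L^2$, and let $\widehat M$ have $n$ factors. Since $\HB\Z_\pm=\Z_\pm(\HB\pm2B)$, there is a constant $c$ with $\HB\widehat Mf=\widehat M\bigl((c-U)f\bigr)$, and this function is in $L^2$ by (1.1). Then $\Z_\pm\widehat Mf\in L^2$ by (4.1), which completes the induction.

Now replace ${\mathcal S}$ by ${\mathcal X}$ in the definition of $\K_j$. Lemma 2 and its proof are unchanged, and $\K_0$ becomes the whole eigenspace. By (4.1), $\Z_+$ is injective on ${\mathcal X}$, and hence so is $\A_m$. Therefore $\K_m=\{\Psi\in{\mathcal X}:\Z_-\Psi=0\}={\mathcal H}^{(0)}_B$.

It remains to check that $\A_j:\K_j\to\K_{j-1}$ is onto. Given $\Phi\in\K_{j-1}$, put $\Psi=-(\W{j-1})^{-1}\Z_-\Phi\in{\mathcal X}$. By (1.2),
\[
\W{j-1}\A_j\Psi=\A_{j-1}\W{j-1}\Psi=-\A_{j-1}\Z_-\Phi=\W{j-1}\Phi .
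\]
So $\A_j\Psi=\Phi$. The definition of $\Psi$ now reads as (1.3), and thus $\Psi\in\K_j$. \hfill$\square$
\vskip 0.3cm

{\bf 4.2. Eigenvalues of the matrices $\Cm$.} The Laguerre polynomials $L_k(\xi)=\sum_{n=0}^k\binom kn(-\xi)^n/n!$ satisfy the three-term recurrence
\[
\xi L_k=(k+1)(L_k-L_{k+1})-k(L_{k-1}-L_k),\qquad k\in{\mathbb Z}_+,\quad L_{-1}=0. \tag{4.2}
\]
Schur [10] proved that $L_m$ is irreducible over ${\mathbb Q}$ for every $m\in{\mathbb N}$.
\vskip 0.3cm

{\bf Lemma 3.} {\it The eigenvalues of $\Cm$ are the numbers $2\xi$ with $L_m(\xi)=0$, and all of them satisfy {\rm (0.6)}.}
\vskip 0.3cm

{\it Proof}. Let $L_m(\xi)=0$ and put $z_j=L_{m-j}(\xi)$ for $j=1,\dots,m$. Then $z_m=1$, and (4.2) with $k=m-j$ says that $\Nm^T\Dm\Nm z=2\xi z$. Hence $\Nm z$ is an eigenvector of $\Cm$ with eigenvalue $2\xi$. Being irreducible, $L_m$ has $m$ distinct roots, so all the eigenvalues arise in this way.

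Suppose that also $L_m(n^2\xi)=0$ for some $n\in{\mathbb N}$. By irreducibility, the polynomial $L_m(n^2X)$ is a constant multiple of $L_m(X)$. The constant terms show that the multiple is $1$, and then the leading terms give $n=1$. \hfill$\square$
\vskip 0.3cm

Consequently, Theorems 4 and 5 hold for each of the $m$ eigenvalues of $\Cm$.

\end{document}
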